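\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PP}{\textsc{Perfect Phylogeny}}
\newcommand{\TCG}{\textsc{Triangulating Colored Graphs}}
\newcommand{\TMG}{\textsc{Triangulating Multicolored Graphs}}
\newcommand{\CS}{\textsc{Chordal Sandwich}}
\newcommand{\prblm}[3]{\medskip\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}}\medskip}

\begin{document}
\title{On the Subexponential Complexity of the Perfect Phylogeny Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Subexponential Complexity of Perfect Phylogeny}
\institute{}
\maketitle

\begin{abstract}
This paper gives a subexponential algorithm for \PP{} with missing data. For every fixed $r$, an instance with $k$ genes, each having at most $r$ variants that occur in more than one species, can be solved in $2^{o(k)}n^{\bigo(1)}$ time and polynomial space. This covers DNA alignments with unknown entries, the compatibility of quartets and of unrooted trees, and \TCG{} with color classes of bounded size. All of these follow from an algorithm for \CS{} that is subexponential in the number of forbidden pairs, however dense the graph is. We also show that the other classical parameter behaves differently: if $r$ bounds the total number of variants of each gene, there is no $2^{o(r)}n^{\bigo(1)}$ time algorithm unless FPT${}={}$W[1].
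\end{abstract}

\section{Introduction}\label{sec:intro}

The common history of a set of species is drawn as a tree, called a phylogeny. Each species carries one variant of each gene, and the tree is \emph{perfect} when no variant has to arise twice. \PP{} asks whether such a tree exists. In real data many entries are unknown, and an unknown entry behaves like a variant that belongs to a single species. Call a variant \emph{informative} if at least two species carry it. A column of a DNA alignment then has at most four informative variants, but any number of other ones. Merging trees on overlapping sets of species into one tree is a problem of the same kind, with two informative variants per gene.

Buneman~\cite{B_74} translated \PP{} into the graph problem \TCG{}. Bodlaender, Fellows and Warnow~\cite{BFW_92} and Steel~\cite{S_92} proved it NP-complete, and Steel's proof needs only two informative variants per gene. Both problems are special cases of \CS{}~\cite{GKS_95}, in which a graph must be triangulated without joining certain forbidden pairs.

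Two parameters have been studied since then. With at most $r$ variants per gene, informative or not, the problem is FPT~\cite{AF_94}, and Kannan and Warnow solve it in $4^rn^{\bigo(1)}$ time~\cite{KW_97}. This does not help when many entries are unknown. With $k$ genes there is an XP algorithm~\cite{MWW_94}. De Vlas~\cite{V_23} proved that this version is XALP-complete and deduced from the Exponential Time Hypothesis (ETH) that the exponent must be linear in $k$. To our knowledge, all earlier bounds are exponential in $k$ even for two informative variants per gene.

In October 2026, preprints by OpenAI~\cite{O_26} and Anthropic~\cite{C_26} refuted ETH. This leaves XALP-completeness intact, but it reopens the question of which exponential running times are needed. Subexponential algorithms have since been found for Hamiltonicity and for set cover with sets of bounded size~\cite{KKN_26}. Closest to our work are the $2^{o(n)}$ time algorithms for bandwidth, pathwidth, directed pathwidth and interval completion~\cite{VO_26}. Those four problems ask for a linear layout, whereas we need a tree of unknown shape.

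In this paper we show that the exponential dependence on $k$ disappears for every fixed number of informative variants, using \CS{} as a stepping stone. We also show that the exponential dependence on $r$ in the bound of Kannan and Warnow cannot be removed unless FPT${}={}$W[1].

A fast algorithm for 3-SAT does not give the first result directly, because writing down a tree takes $\Theta(k\log k)$ bits. We cut the tree into a constant number of pieces and check each piece by brute force. The difficulty is to tell each check which vertices it is responsible for. With $t$ pieces this seems to cost $\log t$ bits per vertex, which is more than the new SAT algorithms can save. We reduce the cost to $\bigo(\log\log t)$ bits. The algebraic tool that we need is a form of the contraction theorem of~\cite{O_26,C_26}. We prove it in the appendix, so none of our results depends on those preprints.

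\section{Definitions and Preliminary Results}\label{sec:prelims}

Logarithms have base 2, and $[m]=\{1,\dots,m\}$. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. A bound $2^{o(k)}$ means $2^{\bigo(k/g(k))}$ for a computable, nondecreasing and unbounded function $g$. All algorithms are deterministic.

\prblm{Perfect Phylogeny}{A set of species and a set of genes. Each gene partitions the species into variants.}{Is there a tree with the species among its nodes such that, for each gene, the smallest subtrees containing its variants are pairwise disjoint?}

\subsubsection{Triangulations and Forbidden Pairs.}
A \emph{triangulation} of a graph is obtained by adding edges so that no induced cycle of length at least four remains.

\prblm{Chordal Sandwich}{A graph $G=(V,E)$ and a set $F$ of pairs of vertices, called forbidden.}{Does $G$ have a triangulation in which no forbidden pair is an edge?}

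In \TCG{} every vertex has a color, and two vertices form a forbidden pair when their colors agree. In \TMG{}~\cite{V_23} every vertex has a set of colors, and a pair is forbidden when the two sets meet.

Call a vertex set \emph{admissible} if it contains no forbidden pair. A \emph{tree decomposition} of $G$ is a tree with a set of vertices, its \emph{bag}, at every node. The bags containing any given vertex must form a nonempty subtree, and every edge must lie in some bag. By the clique tree characterization of triangulated graphs~\cite{B_74,G_74}, $(G,F)$ is a yes-instance exactly when $G$ has a tree decomposition with admissible bags.

\begin{definition}[Removable Set]
Let $X\subseteq V$ be linearly ordered. For $v\in X$, let $C(v)$ be the component of $v$ in $G[\{u\in X: u\le v\}]$. The order is \emph{good} if $\{v\}\cup N(C(v))$ is admissible for all $v\in X$. The set $X$ is \emph{removable} if it has a good order.
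\end{definition}

Neighborhoods are always taken in the whole graph $G$. The following facts about elimination orders are standard, see~\cite{RTL_76}.

\begin{proposition}\label{prop:elim}
Let $G$ be connected and $X\subseteq V$.
\begin{enumerate}[label=(\roman*)]
\item $X$ is removable if and only if every component of $G[X]$ is removable.
\item Let $G[X]$ be connected and fix a good order. Let the parent of each $v\in X$ but the last be the first vertex of $N(C(v))\cap X$. This gives a rooted tree in which $C(v)$ consists of $v$ and its descendants, and $N(C(v))\cap X$ consists of ancestors of $v$. The bags $\{v\}\cup N(C(v))$ form a tree decomposition of $G[N[X]]$ whose root bag contains $N(X)$.
\item $(G,F)$ is a yes-instance if and only if $V$ is removable.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{sec:proofs}. \qed
\end{proof}

\subsubsection{Sparse Products.}
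We use the Sparsification Lemma of Impagliazzo, Paturi and Zane. Their algorithm is a branching procedure, so its outputs can be produced one at a time in polynomial space.

\begin{proposition}[\cite{IPZ_01}]\label{prop:ipz}
For every $w$ and $\delta>0$ there is a constant $C$ with the following property. A $w$-CNF formula on $n$ variables can be rewritten in $2^{\delta n}n^{\bigo(1)}$ time as a disjunction of at most $2^{\delta n}$ formulas in $w$-CNF on the same variables, each with at most $Cn$ clauses.
\end{proposition}

The \emph{arity} of a function of Boolean variables is the number of variables it reads. The next proposition is a version, with free variables, of the contraction theorem behind the refutation of ETH~\cite{O_26,C_26}. We claim no credit for it. The constants hidden in its exponents are absolute.

\begin{proposition}[Splitting]\label{prop:split}
Fix an integer $q\ge2$, let $m=q^{q^4}$, and let $M$ be large enough in terms of $q$. Let $f_1,f_2,\ldots$ be integer-valued functions of Boolean variables. Suppose that each has arity at most $M/m$ and that their arities sum to at most $M$. Then there is an identity
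\[
\prod_a f_a=\sum_\sigma \lambda_\sigma\, g_{\sigma,1}\cdots g_{\sigma,q}
\]
with $2^{\bigo(M/q)}$ terms. In each term, the factors $g_{\sigma,c}$ are integer-valued and read pairwise disjoint sets of at most $2M/q$ variables. The $\lambda_\sigma$ are rationals with a common denominator, all with $M^{\bigo(1)}$ bits.

The terms can be listed in polynomial time per term. A value of $g_{\sigma,c}$ can be computed with $2^{\bigo(M/q)}$ arithmetic operations and evaluations of the $f_a$. Both procedures use polynomial space.
\end{proposition}
\begin{proof}
See Appendix~\ref{sec:split}. \qed
\end{proof}

\section{Main Results}\label{sec:main}

We state our two theorems here and derive their consequences. In this section $n$ is the input size.

\begin{theorem}\label{thm:alg}
\CS{} can be solved in $2^{o(|F|)}n^{\bigo(1)}$ time and polynomial space.
\end{theorem}

\begin{theorem}\label{thm:hard}
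There is a polynomial-time reduction that turns a CNF formula with $w$ variables, and any number of clauses of any width, into an equivalent instance of \PP{} in which every gene has $\bigo(w)$ variants.
\end{theorem}

Sections~\ref{sec:frames} and~\ref{sec:guides} prepare the proof of Theorem~\ref{thm:alg}, and Section~\ref{sec:alg} completes it. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}.

\begin{theorem}[Main Result]\label{thm:main}
\begin{enumerate}[label=(\roman*)]
\item Fix $r$. \PP{} with $k$ genes, each with at most $r$ informative variants, can be solved in $2^{o(k)}n^{\bigo(1)}$ time and polynomial space. The same holds for \TCG{} and \TMG{} with $k$ colors, each used on at most $r$ vertices.
\item Unless FPT${}={}$W[1], \PP{} with at most $r$ variants per gene cannot be solved in $2^{o(r)}n^{\bigo(1)}$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The two graph problems have at most $k\binom r2$ forbidden pairs, so Theorem~\ref{thm:alg} applies. For \PP{}, take one vertex per variant, color it by its gene, and join two variants if some species carries both. A perfect phylogeny exists exactly when this graph has a triangulation with no edge inside a color class~\cite{B_74,SS_03}. The neighbors of an uninformative variant form a clique, so deleting it does not change the answer. After these deletions each color is used at most $r$ times.

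(ii) Whether an $N$-vertex graph has a clique of size $\kappa$ is expressed by a CNF formula with $\kappa\lceil\log N\rceil$ variables and $\bigo(\kappa^2N^2)$ clauses. The variables spell out $\kappa$ vertices, and each clause excludes, for two positions, one pair of strings that is not an edge. Theorem~\ref{thm:hard} gives an instance with at most $r=\Theta(\kappa\log N)$ variants per gene. If $g(r)\ge\kappa$, then $2^{\bigo(r/g(r))}$ is polynomial in $N$. Otherwise $N$ is bounded by a computable function of $\kappa$. So the supposed algorithm would put \textsc{Clique} in FPT. \qed
\end{proof}

The argument for (ii) is the usual link between subexponential time and the W-hierarchy~\cite{FG_06}. Molter~\cite{M_26} gives other lower bounds in which FPT${}\ne{}$W[1] takes the place of ETH.

A collection of unrooted leaf-labeled trees is \emph{compatible} if all of them can be obtained from one tree by restricting to a set of leaves and contracting edges. A \emph{quartet} is a binary tree with four leaves.

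\begin{corollary}
Compatibility of unrooted trees with $k$ inner edges in total can be decided in $2^{o(k)}n^{\bigo(1)}$ time and polynomial space. In particular, this holds for $k$ quartets.
\end{corollary}
\begin{proof}
Make one gene for each inner edge of each input tree. The leaves on the two sides of the edge form two variants, and every other species gets a variant of its own. The trees are compatible exactly when these genes have a perfect phylogeny~\cite{S_92,SS_03}. Apply Theorem~\ref{thm:main}(i) with $r=2$. \qed
\end{proof}

\section{Frames and Schedules}\label{sec:frames}

In this section we replace the unknown tree decomposition by one with a constant number of nodes, together with tests on small sets.

A vertex that lies in no forbidden pair can be put in every bag, so adding or deleting such a vertex does not change the answer. We delete all of them, and then add $|F|$ new vertices adjacent to everything. \emph{Until the end of Section~\ref{sec:alg}, $n$ denotes the number of vertices of the resulting graph.} Thus $G$ is connected and $|F|\le n\le3|F|$. We use two constants $4\le s\le t$. We assume that $n$ is large compared with all constants, since smaller instances can be solved by brute force.

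For $R\subseteq V$, an \emph{$R$-decomposition} is a tree decomposition of $G$ in which each vertex of $R$ lies in exactly one bag, and every bag is admissible once $R$ is removed from it.

\begin{lemma}\label{lem:prune}
If $G$ has an $R$-decomposition for some removable set $R$, then $(G,F)$ is a yes-instance. Conversely, a yes-instance has an $R$-decomposition with at most $s$ leaves, where $R$ is removable and each component of $G[R]$ has at most $n/s$ vertices.
\end{lemma}
\begin{proof}
In an $R$-decomposition, each component $C$ of $G[R]$ lies in a single bag, and this bag contains $N(C)$. Remove $C$ from the bag and attach there the decomposition of $G[N[C]]$ from Proposition~\ref{prop:elim}(ii). Doing this for every $C$ makes all bags admissible.

For the converse, take a good order of $V$ and its tree decomposition. Let $R=\{v:|C(v)|\le n/s\}$. This set is closed under taking descendants and does not contain the root. The order remains good on $R$. The components of $G[R]$ are the sets $C(v)$ for which $v$ is in $R$ and its parent is not. Delete the nodes of $R$ from the tree, and add each such $C(v)$ to the bag of the parent of $v$, which already contains $N(C(v))$. This is an $R$-decomposition. Its childless nodes $v$ have disjoint sets $C(v)$ of size more than $n/s$, so there are fewer than $s$ of them. The only other possible leaf is the root. \qed
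\end{proof}

\subsubsection{Events.}
Each vertex $v$ has two \emph{events}: $v^+$ for entering the bags along a path, and $v^-$ for leaving them. We call $(u^+,v^-)$ a \emph{precedence pair} if $u=v$ or $uv\in E$. The \emph{interaction graph} $I$ has the $2n$ events as its vertices. It has an edge for each precedence pair, and for each forbidden pair $uv$ it joins both events of $u$ to both events of $v$.

\begin{definition}[Schedule]
A \emph{$t$-schedule} is a map $\tau$ from the events to $\{0,\dots,2t\}$ with $\tau(e)\le\tau(f)$ for every precedence pair $(e,f)$. It is \emph{balanced} if $|\tau^{-1}(i)|\le4n/t$ for all odd $i$. Its \emph{clusters} are the components of the graphs $I[\tau^{-1}(i)]$ for odd $i$.
\end{definition}

We use two tests on a set $X$ of events. Let $V(X)$ be the set of vertices with an event in $X$. The \emph{removal test} asks whether $V(X)$ is removable.

For the second test, consider a linear order of $X$. A vertex $v\in V(X)$ is \emph{open} after a prefix $P$ if $v^+\notin X\setminus P$ and $v^-\notin P$. The \emph{ordering test} asks whether $X$ has an order in which:
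\begin{enumerate}[label=(\alph*)]
\item $e$ comes before $f$ for every precedence pair $(e,f)$ inside $X$;
\item after each prefix, the open vertices outside $R$ form an admissible set;
\item no event of a vertex outside $R$ occurs while a vertex of $R$ is open.
\end{enumerate}
Apart from $(G,F)$, the tests only need to know $X$ and which of its events belong to vertices of $R$.

\begin{lemma}\label{lem:tests}
Both tests can be carried out in $2^{\bigo(|X|)}n^{\bigo(1)}$ time and polynomial space.
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:proofs}. \qed
\end{proof}

\subsubsection{Frames.}
A \emph{frame} is obtained from a tree with between $1$ and $2s$ edges by replacing every edge with a path whose nodes are numbered $0,\dots,2t$. These paths are its \emph{branches}.

Consider a tree decomposition of $G$ and a path $p$ in it whose inner nodes have degree two. Project each node to the nearest node of $p$. The bags containing $v$ project onto an interval, and we place $v^+$ at its first node and $v^-$ at its last. An inner node of $p$ has $v$ in its bag exactly when it lies in this interval. Adjacent vertices have intersecting intervals. So if $p$ is a branch of a frame, we obtain a $t$-schedule $\tau_p$.

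\begin{definition}[Certificate]
A \emph{certificate} consists of a tree decomposition of $G$ over a frame, a set $R\subseteq V$ and an $s$-schedule $\tau_0$, such that:
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item Each vertex of $R$ lies in exactly one bag. Any bag containing a forbidden pair $u,v\notin R$ is at an odd node $i$ of a branch $p$, and both $u$ and $v$ have an event in $\tau_p^{-1}(i)$.
\item If $v\in R$, then $\tau_0(v^+)=\tau_0(v^-)$ is odd. Otherwise $\tau_0(v^+)=0$ and $\tau_0(v^-)=2s$.
\item Every cluster of $\tau_0$ passes the removal test. For every branch $p$, every cluster of $\tau_p$ passes the ordering test.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cert}
If a certificate exists, then $(G,F)$ is a yes-instance. Every yes-instance has a certificate in which all schedules are balanced.
\end{proposition}
\begin{proof}
Assume (C1), and let $X=\tau_p^{-1}(i)$ with $i$ odd. We first note that $X$ passes the ordering test if and only if all its clusters do. In one direction, restrict the order. In the other, concatenate the orders of the clusters. This preserves (a) and (b), because the events in $X$ of a precedence pair or a forbidden pair lie in one cluster. It preserves (c), because a vertex of $R\cap V(X)$ has both of its events in one cluster.

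\emph{First direction.} Take a certificate. By (C2), adjacent vertices of $R$ have the same value of $\tau_0$. Hence the sets $V(X)$, for clusters $X$ of $\tau_0$, are unions of components of $G[R]$ and cover $R$. By Proposition~\ref{prop:elim}(i), $R$ is removable.

The bags at even nodes are admissible outside $R$ by (C1). Consider an odd node $i$ of a branch $p$. Let $X=\tau_p^{-1}(i)$, let $O$ be its bag minus $V(X)$, and order $X$ so that (a)--(c) hold. Replace the node by a path with one bag for each prefix, holding $O$ and the vertices that are open after that prefix. The first and last of these bags are the intersections of the old bag with its two neighbors. By (a), every vertex and every edge of the old bag appears on the path. So we still have a tree decomposition. The new bags are admissible outside $R$ by (b) and (C1).

Now merge each maximal run of consecutive new bags that meet $R$ into one bag. By (c), the bags in a run agree outside $R$. After treating all odd nodes we have an $R$-decomposition, and Lemma~\ref{lem:prune} applies.

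\emph{Second direction.} Take the $R$-decomposition of Lemma~\ref{lem:prune}. If it has only one node, add a leaf with an empty bag. Its tree is a subdivision of a tree with at most $2s$ edges. We may subdivide it further, giving each new node the intersection of the two neighboring bags.

On each of the at most $2s$ paths, sort the $2n$ events by position. Mark the two ends of the path and the nodes holding the events of rank $j\lceil2n/t\rceil$, for $1\le j<t$. After subdividing and marking more nodes, there are exactly $t+1$ marked nodes and no two are adjacent. Each stretch strictly between consecutive marked nodes holds at most $\lceil 2n/t\rceil\le4n/t$ events. Contract each stretch to one node, taking the union of its bags. This gives a decomposition over a frame in which every $\tau_p$ is balanced.

A vertex that occurs in a stretch but has no event there lies in all of its bags. This implies (C1). To order the events of a stretch, go through its nodes in turn. At each node, list the $+$events outside $R$, the $+$events in $R$, the $-$events in $R$, and then the $-$events outside $R$. The open vertices always lie in a common bag of the stretch, and (a)--(c) hold.

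Finally, pack the components of $G[R]$ greedily into at most $s$ groups of at most $2n/s$ vertices. Give the events of the $j$-th group the value $2j-1$ and define the rest of $\tau_0$ by (C2). This is a balanced $s$-schedule. Each cluster comes from a union of components of $G[R]$, so it passes the removal test. \qed
\end{proof}

\section{Guides and Patches}\label{sec:guides}

In this section we express (C3) by constraints on Boolean variables. Small clusters will be tested locally. The other clusters will be described to a brute-force check, by walking along the edges of a graph of small degree. The interaction graph may be dense, so we must first find such a graph.

Put $L=\lceil\log t\rceil^2$. Constants hidden by $\bigo$ are absolute, and those hidden by $\bigo_t$ may depend on $t$. Everything in this section also holds with $s$ in place of $t$.

\begin{definition}[Guide]
A \emph{guide} consists of a spanning subgraph $H$ of $I$ with maximum degree at most $L^3$, and a set $\Lambda$ of at most $40L^2n$ pairs $(e,i)$ of an event and a number. Given a $t$-schedule $\tau$, an event $e$ is \emph{listed} if $(e,\tau(e))\in\Lambda$. Let $H_\tau$ be the spanning subgraph of $H$ with the edges $ef$ for which $\tau(e)=\tau(f)$. The guide \emph{fits} $\tau$ if:
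\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item Every edge $ef$ of $I$ with $\tau(e)=\tau(f)$ lies in $H$ or has both ends listed.
\item In $H_\tau$, every event is within distance $2L$ of a listed event, or lies in a component with at most $L$ events of which none is listed.
\end{enumerate}
\end{definition}

As in the container method (see~\cite{KKN_26} for its use with the new SAT algorithms), we obtain a guide by revealing a small part of the solution.

\begin{lemma}\label{lem:guides}
One can list $2^{\bigo(n/\log t)}$ guides, in $2^{\bigo(n/\log t)}$ time and polynomial space, such that every $t$-schedule is fitted by one of them.
\end{lemma}
\begin{proof}
Fix $\tau$. We build a guide that fits it in three steps.

\emph{Step 1: few edges.} Let $Z$ be a set of $-$events. For a $+$event $e$, let $\rho(e)$ be the least $\tau(f)$ over the precedence pairs $(e,f)$ with $f\in Z$, or $2t+1$ if there is no such pair. Then $\tau(e)\le\rho(e)$. Call a precedence pair $(e,f)$ \emph{inverted} if $\tau(f)<\rho(e)$.

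Suppose that each $-$event is put in $Z$ independently with probability $1/L$. Sort the successors of $e$ by increasing $\tau$. The $j$-th one forms an inverted pair with $e$ only if none of the first $j$ is in $Z$. So the expected number of inverted pairs is at most $n\sum_{j\ge1}(1-1/L)^j\le Ln$. By Markov's inequality we can fix $Z$ such that $|Z|\le3n/L$ and there are at most $3Ln$ inverted pairs.

Call a $-$event \emph{heavy} if it lies in at least $L^2$ inverted pairs. There are at most $3n/L$ heavy events. Reveal $Z$ and the heavy events, with their values of $\tau$. This determines $\rho$. Sort the predecessors of each $-$event $f$ by decreasing $\rho$, breaking ties in a fixed way. Those that form an inverted pair with $f$ come first. Now define $H$ and $\Lambda$:
\begin{itemize}
\item Put the at most $4n$ edges that come from $F$ in $H$. For each $+$event $e$, put $(e,\rho(e))$ in $\Lambda$.
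\item For each heavy $f$, put its inverted pairs in $H$ and put $(f,\tau(f))$ in $\Lambda$.
\item For each other $-$event $f$ and each of its first $L^2$ predecessors $e$, put $ef$ in $H$ and $(f,\rho(e))$ in $\Lambda$.
\end{itemize}
The graph $H$ contains all inverted pairs and has at most $8L^2n$ edges.

To check (G1), let $(e,f)$ be a precedence pair with $\tau(e)=\tau(f)$ that is not inverted. Then $\tau(e)\le\rho(e)\le\tau(f)$ holds with equality, so $e$ is listed. If $f$ is heavy, it is listed too. Otherwise, let $e'$ be the first predecessor of $f$ that does not form an inverted pair with it. Then $e'$ is among the first $L^2$ predecessors, and $\tau(f)=\rho(e)\le\rho(e')\le\tau(f)$. So $f$ is listed.

\emph{Step 2: small degrees.} At most $16n/L$ events have degree more than $L^3$ in $H$. Reveal them with their values. For each such $e$, add $(e,\tau(e))$ to $\Lambda$, as well as $(f,\tau(e))$ for every neighbor $f$ of $e$ in $H$. Then delete all edges at these events. If a deleted edge has equal values at its ends, both ends are now listed. So (G1) still holds.

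\emph{Step 3: short distances.} In each component of $H_\tau$ with more than $L$ events, choose a maximal set of events with pairwise distances more than $2L$. The balls of radius $L$ around the chosen events are disjoint and have more than $L$ events each. So at most $2n/L$ events are chosen. Reveal them, and add $(e,\tau(e))$ to $\Lambda$ for each of them. Now (G2) holds, and $|\Lambda|\le n+17L^2n+18n/L\le40L^2n$.

The guide is computed in polynomial time from four sets of $\bigo(n/L)$ events and their values. There are $2^{\bigo((n/L)(\log L+\log t))}=2^{\bigo(n/\log t)}$ possibilities for this data. We try all of them and discard the results that are not guides. \qed
\end{proof}

\subsubsection{Patches.}
We encode each value $\tau(e)$ by $\bigo_t(1)$ Boolean variables, and $R$ by one variable per vertex. A \emph{system} is a set of constraints on these and some further variables. Bit strings that encode nothing are always rejected.

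\begin{proposition}\label{prop:systems}
Fix one of the two tests. In $2^{\bigo(n/\log t)}$ time and polynomial space, one can list $2^{\bigo(n/\log t)}$ systems with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each system has $\bigo_t(n)$ variables. It has $\bigo_t(n^2)$ \emph{narrow} constraints of arity $\bigo_t(1)$, given by truth tables. It also has $t$ \emph{wide} constraints of arity $\bigo(n\log\log t/t)$, which can be evaluated in $2^{\bigo(n/t)}$ time and polynomial space.
\item Let $\tau$ be a $t$-schedule. If $(\tau,R)$ extends to a solution of some system, then every cluster of $\tau$ passes the test.
\item If $\tau$ is a balanced $t$-schedule whose clusters all pass the test, then $(\tau,R)$ extends to a solution of some system.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a guide $(H,\Lambda)$ from Lemma~\ref{lem:guides}. For each odd $i<2t$, divide the set $\{e:(e,i)\in\Lambda\}$ into \emph{groups} of $L^3$ events, the last of which may be smaller. We say that these groups have \emph{time} $i$. In total there are at most $40n/L+t=\bigo(n/L)$ groups.

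A \emph{patch} of a group $\Gamma$ is a set $Y$ of events such that every component of $H[Y]$ meets $\Gamma$. There are at most $(L^3+1)^{2y}$ patches of size $y$. Indeed, if we add a node adjacent to all of $\Gamma$, then such a patch is traced by a closed walk of length $2y$ from that node.

Choose for each group a size $0\le y_\Gamma\le y^*$, where $y^*=L^3(L^3+1)^{2L}$. We require that the sizes of the groups of any one time sum to at most $4n/t$. There are $2^{\bigo(n\log L/L)}\le 2^{\bigo(n/\log t)}$ ways to do this. We make one system for each choice of a guide and sizes.

Each group gets $\bigo(y_\Gamma\log L)$ new variables. They encode a patch $Y_\Gamma$ of size $y_\Gamma$ and one \emph{mark} bit for each event in it. An event is \emph{named} if it lies in some $Y_\Gamma$. The narrow constraints are:
\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item If $e\in Y_\Gamma$, then $\tau(e)$ is the time of $\Gamma$, and the mark of $e$ tells whether its vertex is in $R$.
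\item If $ef$ is an edge of $I$ and $\tau(e)=\tau(f)$ is odd, then either both ends are named, or neither is named and $ef$ lies in $H$.
\item If $e$ is not named and $\tau(e)$ is odd, then the component of $e$ in $H_\tau$ has at most $L$ events and passes the test.
\end{enumerate}
For each odd $i$, let $X_i$ be the union of the patches of time $i$. The wide constraint for $i$ says that every component of $I[X_i]$ passes the test, where membership in $R$ is read from the marks.

(i) A patch of $\Gamma$ stays within distance $y^*$ of $\Gamma$ in $H$, and each event is in at most $t$ groups. Since $H$ has bounded degree, a patch can use only $\bigo_t(1)$ events, and whether an event is named depends on $\bigo_t(1)$ variables. Beyond this, (N3) only looks at the events within distance $L$ of $e$ in $H$. So all narrow constraints have arity $\bigo_t(1)$. A wide constraint reads only the encodings of the patches of one time, which have $\bigo((n/t)\log L)$ bits. Since $|X_i|\le4n/t$, Lemma~\ref{lem:tests} bounds its evaluation time.

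(ii) By (N2), either all events of a cluster are named or none is. In the first case, (N1) shows that the cluster is a component of some $I[X_i]$ and is marked correctly. A wide constraint then tests it. In the second case, all its edges lie in $H$. As $H$ is a subgraph of $I$, the cluster is a component of $H_\tau$, and (N3) tests it.

(iii) Take a guide that fits $\tau$. Grow a breadth-first forest in $H_\tau$ whose roots are all listed events with an odd value. By (G2) it has depth at most $2L$. For a group $\Gamma$ of time $i$, let $Y_\Gamma$ be the union of the trees whose root $e$ has $e\in\Gamma$ and $\tau(e)=i$. This is a patch with at most $y^*$ events. The patches of time $i$ are disjoint subsets of $\tau^{-1}(i)$, so their sizes sum to at most $4n/t$. Take the system with these sizes and set the marks correctly. Then (N1) holds.

An event with an odd value is named exactly when its component in $H_\tau$ contains a listed event. So (N2) follows from (G1), and the size bound in (N3) follows from (G2). As in (ii), every set tested by (N3) or by a wide constraint is a cluster, and therefore passes. \qed
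\end{proof}

\section{A Subexponential Algorithm for \CS{}}\label{sec:alg}

We now combine the previous two sections. The constraints come in three very different sizes, and we eliminate them from small to large.

\begin{proof}[of Theorem~\ref{thm:alg}]
Fix $\eps>0$. We give an algorithm that uses $2^{\bigo(\eps n)}$ time and polynomial space, with an absolute constant in the exponent.

\emph{Constants.} Let $c\ge1$ be the constant in the arity bound for wide constraints. Put
\begin{align*}
M_1&=2cn\log\log s, & q_1&=\lfloor(\log s)^{1/6}\rfloor,\\
M_2&=6csn\log\log t, & q_2&=\lfloor(\log t)^{1/6}\rfloor.
\end{align*}
Choose $s$ so large that $q_1\ge2$ and $2M_1/q_1\le\eps n$. Then choose $t\ge s$ so large that $2M_2/q_2\le n/s$. Neither choice depends on $n$. They imply that $1/s$, $1/\log s$ and $s/\log t$ are all at most $\eps$. Since $q^{q^4}\le2^{q^5}$, the number $m$ of Proposition~\ref{prop:split} is at most $s$ for $q=q_1$, and at most $t$ for $q=q_2$.

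\emph{Reduction to constraints.} Choose a frame. From Proposition~\ref{prop:systems}, choose one system for $\tau_0$, with parameter $s$ and the removal test. For each branch $p$, choose one system for $\tau_p$, with parameter $t$ and the ordering test. These systems share the variables for $R$ and no others. There are $2^{\bigo(n/\log s+sn/\log t)}=2^{\bigo(\eps n)}$ choices in total.

Give each vertex a constant number of extra variables that encode its subtree of the frame. Add constraints saying that adjacent vertices have intersecting subtrees, that each $\tau_p$ is obtained from the subtrees by projection, that $\tau_0$ is a schedule, and that (C1) and (C2) hold. Each of these concerns at most two vertices, so it has constant arity and we count it as narrow. By Propositions~\ref{prop:cert} and~\ref{prop:systems}, $(G,F)$ is a yes-instance if and only if one of the combined systems has a solution.

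The narrow constraints form a CNF formula of constant width on a linear number of variables. Apply Proposition~\ref{prop:ipz} with $\delta$ so small that at most $2^{\eps n}$ formulas result, and treat each of them separately. The arities of the clauses now sum to at most $M_3=C'n$ for a constant $C'$. Choose a constant $q_3\ge2$ with $2M_3/q_3\le n/t$.

\emph{Counting the solutions.} View the constraints as $0/1$-valued functions. We compute the sum of their product over all assignments. Call the wide constraints for $\tau_0$ \emph{level~1}, those for the branches \emph{level~2}, and the clauses \emph{level~3}. The arities at level~1 are at most $M_1/s$ each and sum to at most $M_1/2$. Those at level~2 are at most $M_2/t$ each and sum to at most $M_2/3$.
\begin{enumerate}
\item Apply Proposition~\ref{prop:split} to level~3, with $q_3$ and $M_3$. In each term, the factors read disjoint sets of at most $n/t$ variables. A variable that is not read at level~1 or~2 occurs in at most one factor, so we sum over it inside that factor. The arities of the resulting factors sum to at most $M_1/2+M_2/3\le2M_2/3$.
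\item For each term, apply Proposition~\ref{prop:split} to these factors together with level~2, with $q_2$ and $M_2$. This is allowed because the arities are at most $M_2/t$ each and sum to at most $M_2$. The new factors read disjoint sets of at most $n/s$ variables. Sum over the variables that are not read at level~1. The arities of the resulting factors sum to at most $M_1/2$.
\item For each term, apply Proposition~\ref{prop:split} to these factors together with level~1, with $q_1$ and $M_1$. The arities are at most $M_1/s$ each and sum to at most $M_1$. The new factors read disjoint sets of at most $\eps n$ variables. Sum each factor over all its variables and multiply the results.
\end{enumerate}
Throughout, a variable that no remaining function reads contributes a factor 2.

\emph{Time and space.} An original constraint is evaluated in $2^{\bigo(\eps n)}$ time. Each of the three rounds multiplies the number of terms, and the time to evaluate a factor, by $2^{\bigo(\eps n)}$. We store one term per round and recompute factors whenever their values are needed. All numbers have polynomially many bits. So the total time is $2^{\bigo(\eps n)}$, and the space is polynomial with a degree that does not depend on $\eps$.

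All constants can be computed from $\eps$. Letting $\eps$ tend to zero slowly enough with $n$ therefore gives a single algorithm with running time $2^{o(n)}$ and polynomial space. Since $n\le3|F|$, the theorem follows. \qed
\end{proof}

\section{Hardness of \PP{} with Few Variants}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We first encode the formula as a list coloring problem in which the colors are moments in time. We then force a phylogeny to run through these moments along a path. Each gene concerns a short period, so it can treat the whole past as one variant and the whole future as another.

\subsubsection{List Coloring.}
We may assume that no clause is empty. Number the occurrences of literals $1,\dots,J$, clause by clause. The colors are $1,\dots,T$, where $T=3J+3$.

For each of the $2w$ literals $\ell$, create a path $x_{\ell,1},\dots,x_{\ell,T-1}$ in which $x_{\ell,i}$ has the list $\{i,i+1\}$. Join $x_{\ell,1}$ to $x_{\neg\ell,1}$. For the $j$-th occurrence, say of the literal $\ell$, create a vertex $y_j$ with the list $\{3j,3j+2,3j+3\}$. Join it to $x_{\ell,3j+1}$, and to $y_{j+1}$ if that belongs to the same clause. Remove $3j$ from its list if $j$ is first in its clause, and remove $3j+3$ if $j$ is last.

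Suppose that the graph is properly colored from these lists. Call $\ell$ true if $x_{\ell,1}$ has color 1. Exactly one of $\ell$ and $\neg\ell$ is true. If $\ell$ is false, each $x_{\ell,i}$ has color $i+1$. In every clause some $y_j$ has color $3j+2$. Otherwise, from the first vertex on, each $y_j$ would be forced to take $3j+3$, which the last one cannot do. The literal of such an occurrence is true.

Conversely, take a satisfying assignment. Give $x_{\ell,i}$ the color $i$ if $\ell$ is true and $i+1$ otherwise. In each clause choose a true occurrence $j^*$. Give $y_j$ the color $3j+3$ if $j<j^*$, the color $3j+2$ if $j=j^*$, and the color $3j$ if $j>j^*$. This coloring is proper.

Note that every list lies within four consecutive colors, that adjacent vertices have intersecting lists, and that every color is on $\bigo(w)$ lists.

\subsubsection{Species and Genes.}
The species are $\alpha$, $\omega$, the \emph{clock} species $c_0,\dots,c_{2T}$, and four species $v^1,v^2,v^3,v^4$ for each vertex $v$. A gene written $xx'|yy'$ has $x,x'$ in one variant and $y,y'$ in another. We abbreviate $\alpha x|y\omega$ to $x\prec y$. We add the following genes, where $a_v$ and $b_v$ are the least and the greatest color on the list of $v$.
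\begin{itemize}
\item $c_0\prec c_1\prec\dots\prec c_{2T}$.
\item For each vertex $v$: $c_{2a_v-2}\prec v^1\prec v^2\prec v^3\prec v^4\prec c_{2b_v}$.
\item For each vertex $v$ and each $i$ with $2a_v-1\le i\le2b_v$: the gene $v^1v^2|c_{i-1}c_i$, unless $i=2a-1$ for a color $a$ on the list of $v$; and the gene $v^3v^4|c_{i-1}c_i$ if $i$ is odd.
\item For each edge $uv$: the gene $u^2u^3|v^2v^3$.
\end{itemize}
It remains to place the species that a gene does not mention. Give $c_i$ the \emph{date} $i$, and give $v^1,\dots,v^4$ the date $2a_v$. Let $d$ and $d'$ be the least and the greatest date among the species that the gene mentions, so that $d'-d=\bigo(1)$. All species with a date below $d-8$ share the variant of $\alpha$. All species with a date above $d'+8$ share the variant of $\omega$. If the gene does not mention $\alpha$ and $\omega$, these are two new variants. Every remaining species gets a variant of its own. There are $\bigo(w)$ species of each date, so the gene has $\bigo(w)$ variants.

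\begin{proof}[of Theorem~\ref{thm:hard}]
The construction takes polynomial time. We show that a perfect phylogeny exists exactly when a list coloring does.

Take a perfect phylogeny and let $\pi(x)$ be the node nearest to $x$ on the path from $\alpha$ to $\omega$. The gene $x\prec y$ forces $\pi(x)<\pi(y)$. If $\pi(x)<\pi(x')$ and $\pi(y)<\pi(y')$, then the gene $xx'|yy'$ forces the intervals $[\pi(x),\pi(x')]$ and $[\pi(y),\pi(y')]$ to be disjoint. It follows that $\pi(v^1)$ and $\pi(v^2)$ lie strictly between $\pi(c_{2a-2})$ and $\pi(c_{2a-1})$ for a color $a$ on the list of $v$, and that $\pi(v^3)>\pi(c_{2a-1})$. Give $v$ the color $a$. The path from $v^2$ to $v^3$ contains $\pi(c_{2a-1})$. By the genes for the edges, adjacent vertices get different colors.

Conversely, take a list coloring. Put the species in a line that starts with $\alpha$, ends with $\omega$ and contains the clock species in order. For each $v$ of color $a$, put $v^1,v^2$ between $c_{2a-2}$ and $c_{2a-1}$, and put $v^3,v^4$ between $c_{2a-1}$ and $c_{2a}$, in this order. A species of date $i$ then comes after all $c_j$ with $j<i-2$ and before all $c_j$ with $j>i+6$. Species whose dates differ by more than 8 appear in the order of their dates. Hence, in every gene, the variants with more than one species span disjoint intervals of the line. Take a path with one node for each species, in this order, and attach each species to its node as a leaf. This tree is a perfect phylogeny. \qed
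\end{proof}

\section{Future Research}\label{sec:future}

We have shown that, for a fixed number of informative variants, \PP{} is subexponential in the number of genes, and that it is not subexponential in the number of variants unless FPT${}={}$W[1]. The saving in our exponent grows extremely slowly, because each of the three levels is exponentially finer than the one before it. A natural next goal is a saving close to $\sqrt{\log k}$, as is known for linear layouts~\cite{VO_26}.

Our algorithm does not cover color classes of unbounded size. A large class creates quadratically many forbidden pairs, and Lemma~\ref{lem:guides} only thins out precedence pairs. We do not know whether \TCG{} on arbitrary $n$-vertex graphs can be solved in $2^{o(n)}$ time. Our polynomial space bound is likewise limited to bounded classes, so the gap in space usage pointed out in~\cite{V_23} remains open in general.

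Finally, Theorem~\ref{thm:hard} loses a constant factor between the number of variables and the number of variants. It would be interesting to determine the best base of the exponential dependence on $r$.

\appendix

\section{Full Proof of the Splitting Proposition}\label{sec:split}

This appendix proves Proposition~\ref{prop:split}. The strategy of deforming an instance along one parameter and recovering it by Hermite interpolation is that of~\cite{O_26}. We write $[P]$ for the truth value of a statement $P$. Put $K=q^4$ and $U=[q]^K$, so that $|U|=m$.

\subsubsection{Rows and Cells.}
Distribute the functions over $m$ groups, indexed by $U$, by always adding the next function to a group of least total arity. Each group ends with total arity at most $2M/m$. Let $f^u$ be the product of the functions in group $u$, and let $S_u$ be the set of variables they read.

Sort the variables into at most $2^m$ classes according to which sets $S_u$ contain them. Divide each class as evenly as possible over $m$ sets $V_w$, for $w\in U$. Put $b=\lceil3M/m^2\rceil$. For large $M$,
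\[
|V_w|\le M/m+2^m\le 2M/m,\qquad |S_u\cap V_w|\le2M/m^2+2^m<b.
\]
So we can encode the assignments to $S_u\cap V_w$ injectively as subsets of $[b]$ of even size.

Let $\Omega=U\times U\times[b]$ and $N=|\Omega|\le4M$. The \emph{cell} $(u,w)$ is $\{(u,w)\}\times[b]$, and \emph{row} $u$ is the union of the cells $(u,w)$ over all $w$. A subset of $\Omega$ is \emph{even} if it meets every cell in an even number of elements. For $Y\subseteq\Omega$, let $Y^\top=\{(w,u,i):(u,w,i)\in Y\}$.

For an assignment $x$ to all variables, let $Z(x)$ be the even set whose cell $(w,u)$ holds the code of $x$ on $S_u\cap V_w$. Row $w$ of $Z(x)$ depends only on the variables in $V_w$. For an even set $Y$, decode each cell $(u,w)$ as an assignment to $S_u\cap V_w$. Let $\phi_u(Y)$ be the value of $f^u$ at the assignment that row $u$ gives to $S_u$, or 0 if a cell of this row holds no valid code. Then
\begin{equation}\label{eq:rows}
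\prod_a f_a(x)=\sum_{Y\text{ even}}[Z(x)=Y^\top]\prod_{u\in U}\phi_u(Y).
\end{equation}
It remains to split the function $[Z=Y^\top]$.

\subsubsection{A Matrix Polynomial.}
The matrix
\[
Q(z)=\begin{pmatrix}1-z^2&\;2z-z^3\\-z&\;1-z^2\end{pmatrix}
\]
has determinant 1. It is the identity at $z=0$ and a signed transposition at $z=1$. Let $B(z)$ be the matrix indexed by $[q]\times[q]$ that acts as $Q(z)$ on the two coordinates $(a,a')$ and $(a',a)$ for all $a<a'$, and as the identity on the coordinates $(a,a)$. Define a matrix indexed by $\Omega$ by
\[
A(\xi)_{(u,w,i),(u',w',i')}=[i=i']\prod_{j=1}^K B(1-\xi/j)_{(u_j,w_j),(u'_j,w'_j)}.
\]
Up to reindexing, this is the Kronecker product of the $K$ matrices $B(1-\xi/j)$ and a $b\times b$ identity matrix.

Order $\Omega$ cell by cell, and inside each cell by the last coordinate. Write $\det A[Z,Y]$ for the minor with row indices $Z$ and column indices $Y$, and let it be 0 if $|Z|\ne|Y|$. If $Y$ and $Z$ are even, this minor does not depend on the order of the cells, since permuting blocks of even length is an even permutation.

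\begin{lemma}\label{lem:matrix}
The matrix $A(\xi)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For even $Y$ and $Z$, we have $\det A(0)[Z,Y]=[Z=Y^\top]$.
\item For $j\in[K]$, the matrix $A(j)$ is block diagonal. Its $q$ blocks are the sets $\Omega_{j,c}=\{(u,w,i):u_j=c\}$.
\item Every minor of $A(\xi)$ has degree at most $\frac32N\sqrt K$ in $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The matrix $A(0)$ sends the basis vector $(u,w,i)$ to $\pm(w,u,i)$, with a sign that depends only on the cell. So the minor vanishes unless $Z=Y^\top$. In that case each sign occurs an even number of times, and the underlying permutation only moves blocks of even length.

(ii) At $\xi=j$, the $j$-th factor is the identity matrix $B(0)$.

(iii) Let $\xi\to\infty$ through the reals. The matrix $Q(1-\xi/j)$ has norm $\Theta(\xi^3)$ and determinant 1. Its singular values are therefore $\Theta(\xi^3)$ and $\Theta(\xi^{-3})$. The singular values of a Kronecker product are the products of those of its factors. Hence a uniformly random singular value of $A(\xi)$ is $\Theta(\xi^{3S})$, where $S$ is a sum of $K$ independent symmetric random variables with values in $\{-1,0,1\}$. We have
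\[
\mathbb E\max(S,0)=\tfrac12\,\mathbb E|S|\le\tfrac12\sqrt{\mathbb E S^2}\le\tfrac12\sqrt K.
\]
A minor of size $h$ is, in absolute value, at most the product of the $h$ largest singular values. This is at most the product of all singular values that exceed 1, which is $\bigo(\xi^{3N\sqrt K/2})$ as $\xi\to\infty$. \qed
\end{proof}

\subsubsection{Interpolation.}
Let $D=\lfloor2N/q^2\rfloor$, so that $K(D+1)>2N\sqrt K$. A polynomial of degree less than $K(D+1)$ is determined by its Taylor coefficients of orders $0,\dots,D$ at the points $1,\dots,K$. So there are rationals $\mu_{j,d}$ such that every such polynomial $P$ satisfies
\[
P(0)=\sum_{j=1}^K\sum_{d=0}^D\mu_{j,d}\cdot\big(\text{coefficient of $\eta^d$ in $P(j+\eta)$}\big).
\]
They are found in polynomial time by solving a linear system. By Lemma~\ref{lem:matrix}(iii), we can apply this formula to $P(\xi)=\det A(\xi)[Z,Y]$ for even $Y$ and $Z$.

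Fix $j$, and order the cells so that each block $\Omega_{j,c}$ is contiguous. Write $A(j+\eta)=A(j)+\eta E_j(\eta)$ for a matrix polynomial $E_j$. The expansion of the determinant of a sum gives
\begin{multline*}
\det A(j+\eta)[Z,Y]=\sum_{\substack{Z'\subseteq Z,\;Y'\subseteq Y\\|Z'|=|Y'|}}\eta^{|Y'|}\det E_j(\eta)[Z',Y']\\
\cdot\sgn(Z',Z)\,\sgn(Y',Y)\,\det A(j)[Z\setminus Z',Y\setminus Y'].
\end{multline*}
Here $\sgn(Z',Z)$ is $-1$ to the number of pairs $z\in Z\setminus Z'$, $z'\in Z'$ with $z<z'$. Only the summands with $|Y'|\le D$ affect the Taylor coefficients that we need.

Fix $\sigma=(j,Z',Y')$, where $Z',Y'\subseteq\Omega$ have the same size, at most $D$. The factor $\eta^{|Y'|}\det E_j(\eta)[Z',Y']$ does not depend on $Y$ or $Z$. Let $\lambda_\sigma$ be the sum over $d\le D$ of $\mu_{j,d}$ times its coefficient of $\eta^d$. Everything else in the summand is a product over the $q$ blocks:
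\begin{itemize}
\item The conditions $Z'\subseteq Z$ and $Y'\subseteq Y$ can be checked block by block.
\item The sign $\sgn(Z',Z)$ has one factor for each $z\in Z\setminus Z'$, and this factor depends only on $z$ and the fixed set $Z'$. The same holds for $\sgn(Y',Y)$.
\item By Lemma~\ref{lem:matrix}(ii), the minor of $A(j)$ is the product of its minors in the blocks. Both sides vanish if one of these is not square.
\end{itemize}
With Lemma~\ref{lem:matrix}(i), we obtain polynomial-time computable functions $h_{\sigma,c}$ such that
\[
[Z=Y^\top]=\sum_\sigma\lambda_\sigma\prod_{c=1}^q h_{\sigma,c}(Z\cap\Omega_{j,c},\,Y\cap\Omega_{j,c})
\]
for all even $Y$ and $Z$. The number of terms is at most
\[
K\Big(\sum_{d\le D}\binom Nd\Big)^2=2^{\bigo(N\log q/q^2)}=2^{\bigo(M/q)}.
\]
The coefficients of $A(\xi)$ have a common denominator that depends only on $q$. We can therefore make all $h_{\sigma,c}$ integer-valued by moving a fixed power of it, with $\bigo_q(N)$ bits, into the $\lambda_\sigma$.

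\subsubsection{The Factors.}
Substitute the last identity into~\eqref{eq:rows}. Each block is a union of rows, and $\phi_u$ reads only row $u$. So the sum over $Y$ is a product of $q$ independent sums
\[
g_{\sigma,c}(x)=\sum_{\substack{Y\subseteq\Omega_{j,c}\\ Y\text{ even}}}h_{\sigma,c}(Z(x)\cap\Omega_{j,c},\,Y)\prod_{u:\,u_j=c}\phi_u(Y).
\]
The function $g_{\sigma,c}$ reads only the variables in the $m/q$ sets $V_w$ with $w_j=c$. These are at most $2M/q$ variables, and different values of $c$ give disjoint sets. Its defining sum has at most $2^{N/q}\le2^{4M/q}$ summands, which can be evaluated one after another. This proves Proposition~\ref{prop:split}. \qed

\section{Remaining Proofs}\label{sec:proofs}

\begin{proof}[of Proposition~\ref{prop:elim}]
(i) The set $C(v)$ depends only on the order of the component of $G[X]$ that contains $v$.

(ii) The last vertex $v$ has $C(v)=X$, so its bag contains $N(X)$. For any other $v$, the set $N(C(v))\cap X$ is nonempty and all its members come after $v$. Its first member $p$ satisfies $C(v)\subset C(p)$ and $N(C(v))\subseteq\{p\}\cup N(C(p))$. The children of $p$ are the last vertices of the components of $G[C(p)\setminus\{p\}]$. By induction, $C(p)$ consists of $p$ and its descendants.

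The second inclusion shows that a vertex $u\ne v$ in the bag of $v$ is also in the bag of the parent of $v$. So $u$ stays in the bags on the way up until we reach the node $u$, or the root if $u\notin X$. Hence the bags containing $u$ are connected, and $u$ is an ancestor of $v$ if $u\in X$. An edge that meets $X$ lies in the bag of its first end in $X$. All other edges of $G[N[X]]$ lie in the root bag.

(iii) If $V$ is removable, then (ii) gives a tree decomposition with admissible bags. Conversely, take a triangulation without forbidden edges and a perfect elimination order of it, in which the later neighbors of every vertex form a clique. Each $u\in N(C(v))$ comes after $v$ and is joined to $v$ by a path whose inner vertices come before $v$. A shortest such path in the triangulation has no inner vertex, since the earliest one could be skipped. So $N(C(v))$ consists of later neighbors of $v$. Therefore $\{v\}\cup N(C(v))$ is a clique of the triangulation, and it is admissible. \qed
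\end{proof}

\begin{proof}[of Lemma~\ref{lem:tests}]
Each test asks for an order of at most $|X|$ elements. Whether an element may come next depends only on the set of elements before it, and can be decided in polynomial time. We use the divide and conquer method for such problems~\cite{BFKKT_12}. To decide whether a set $S$ can be ordered directly after a set $P$, try all subsets $S'\subseteq S$ of size $\lfloor|S|/2\rfloor$. Decide recursively whether $S'$ can follow $P$ and whether $S\setminus S'$ can follow $P\cup S'$. The number of calls satisfies $T(h)\le2^{h+1}T(\lceil h/2\rceil)$, so $T(h)=2^{\bigo(h)}$. The recursion uses polynomial space. \qed
\end{proof}

\end{document}
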